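\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathfrak X}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\mathbf e}
\newcommand{\h}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Homogenization of waves in space--time periodic media]{On operator error estimates for homogenization of the wave equation with coefficients periodic in space and time}
\author{Claude}
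\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave equation in $\R^d$, $d\geqslant2$, whose density and stiffness are smooth periodic functions of $\tau/\eps$ and $x/\eps$. We find a $C^\infty$-open set of coefficients for which the solution operator is approximated by that of a hyperbolic system with constant coefficients, with error $O(\eps(1+\tau))$ in the $(H^2\times H^1\to L_2)$-norm. This is the estimate known for time-independent media, although here the energy can grow like $e^{\kappa\tau/\eps}$. On a second open set, homogenization fails in all Sobolev norms. Arbitrary coefficients can be moved into either set by a change confined to an arbitrarily short part of the time period.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with waves in a medium that oscillates in space and in time on the same small scale. We follow the spectral approach to homogenization. The monodromy operator takes the place usually held by a selfadjoint elliptic operator.

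\subsection{The class of equations}
Let $d\geqslant2$. A \emph{medium} is a pair $(\rho,g)$ of smooth $\Z^{1+d}$-periodic functions of $(t,x)$, where $\rho>0$ and $g$ is a real symmetric positive definite $(d\times d)$-matrix. The set $\M$ of all media carries the $C^\infty$-topology. Put $\rho^\eps(\tau,x)=\rho(\tau/\eps,x/\eps)$ and define $g^\eps$ in the same way. We study the Cauchy problem
\begin{equation}\label{problem}
\partial_\tau(\rho^\eps\partial_\tau u_\eps)=\dv g^\eps\nabla u_\eps+F,\qquad
u_\eps|_{\tau=0}=\varphi,\qquad \rho^\eps\partial_\tau u_\eps|_{\tau=0}=\psi .
\end{equation}

\subsection{Operator error estimates for time-independent media}
Let $\rho=1$, $g=g(x)$, and $A_\eps=-\dv g^\eps\nabla$. M.~Sh.~Birman and T.~A.~Suslina \cite{BSu08} used their theory of threshold approximations \cite{BSu} to approximate $\cos(\tau A_\eps^{1/2})$ in the $(H^2\to L_2)$-norm. Yu.~M.~Meshkova \cite{M} approximated $A_\eps^{-1/2}\sin(\tau A_\eps^{1/2})$ in the $(H^1\to L_2)$-norm and, with a corrector, in the $(H^2\to H^1)$-norm. For the solution $u_0$ of the effective problem, these results give
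\begin{equation}\label{main1}
\|u_\eps(\tau)-u_0(\tau)\|_{L_2}\leqslant C\eps(1+\tau)
\bigl(\|\varphi\|_{H^2}+\|\psi\|_{H^1}+\|F\|_{L_1((0,\tau);H^1)}\bigr).
\end{equation}
Their sharpness was studied by M.~A.~Dorodnyi and T.~A.~Suslina \cite{DSu}. These works cover systems with bounded measurable coefficients. They rely on the spectral theorem, and so on conservation of energy.

\subsection{Media that oscillate in time}
For problem \eqref{problem}, Gronwall's inequality bounds the energy only by $e^{C\tau/\eps}$. F.~Colombini and S.~Spagnolo \cite{CS} showed that rapid oscillations in time can destroy convergence. J.~Casado-D\'iaz, J.~Couce-Calvo, F.~Maestre, and J.~D.~Mart\'in-G\'omez \cite{CCMM1,CCMM2} proved homogenization theorems when the variation of the principal coefficients in time is bounded uniformly in $\eps$. This allows periodic modulations of amplitude $O(\eps)$.

For amplitudes of order one, effective equations have been derived, mostly formally, for travelling-wave modulations \cite{L,HSGP} and for purely temporal ones \cite{DV}. In one-dimensional space--time checkerboards, K.~A.~Lurie and S.~L.~Weekes \cite{LW} found that rays converge to limit cycles along which energy accumulates; see also \cite{DH}. The absence of energy bounds is regarded as the obstacle to a rigorous theory; see \cite{MM} and \cite[Subsec.~5.3]{DRV}. We know of no published homogenization theorem that holds on a nonempty open subset of $\M$.

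\subsection{Main results}
In Definition~\ref{def:M} we single out two subsets $\M_+,\M_-\subset\M$ by conditions on the rays and on the Floquet spectrum. Both sets are \emph{open} (Proposition~\ref{prop:open}).

The first result is that \emph{estimate \eqref{main1} holds for every medium in $\M_+$}, for all $\eps>0$ and $\tau\geqslant0$ (Theorem~\ref{th:est}). The effective problem is
\begin{equation}\label{eff}
\partial_\tau u_0=a\cdot\nabla u_0+\beta p_0,\qquad
\partial_\tau p_0=\dv g^0\nabla u_0+a'\cdot\nabla p_0+F,\qquad
(u_0,p_0)|_{\tau=0}=(\varphi,\psi).
\end{equation}
Its coefficients are real constants. It is strictly hyperbolic, in the sense that the form
\begin{equation}\label{Q}
Q(\xi):=\beta\,g^0\xi\cdot\xi+\tfrac14\bigl((a-a')\cdot\xi\bigr)^2
\end{equation}
is positive definite. For data of finite energy the error is $O(\eps^{1/2})$ on bounded time intervals. All this happens although \emph{every} medium in $\M_+$ amplifies the energy of suitable solutions by a factor $ce^{\kappa\tau/\eps}$ (Theorem~\ref{th:energy}).

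The second result concerns $\M_-$. There the solution operator is exponentially large as $\eps\to0$ even in the $(H^s\to H^{-s})$-norm, for every $s$ (Theorem~\ref{th:fail}).

The third result is the central one (Theorem~\ref{th:dense}):
\begin{quote}
\emph{For every medium and every nonempty open time interval $\mathcal I$, both $\M_+$ and $\M_-$ contain a medium that coincides with the given one for $t\notin\mathcal I+\Z$.}
\end{quote}
Thus homogenization and its failure both occur on open sets, and each of these sets is dense in $\M$ with respect to convergence in measure.

These results have limits. We treat the scalar equation with smooth coefficients, and the constants are not explicit. The media constructed in Theorem~\ref{th:dense} have high contrast and anisotropy for $t\in\mathcal I$. We do not classify the media outside $\M_+\cup\M_-$, among which are the time-independent ones.

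\subsection{Method}
Suppose that the frequency is unbounded along every ray. Then short waves either arrive from infinite frequency or escape to it. In an anisotropic Sobolev space adapted to this motion, the monodromy operator has essential spectral radius less than one. Homogenization is then decided by finitely many eigenvalues, which we study near zero quasimomentum in the spirit of \cite{BSu}. Such spaces come from hyperbolic dynamics, and we use the version of F.~Faure, N.~Roy, and J.~Sj\"ostrand \cite{FRS,FS}. Related escape mechanisms for other equations appear in \cite{CdVSR,RR}.

The main difficulty is to produce media whose eigenvalues lie in the unit disk. We deform a homogeneous medium back and forth by a long gradient flow on the torus. By the work of F.~R.~Harvey and H.~B.~Lawson \cite{HL} and of N.~V.~Dang and G.~Rivi\`ere \cite{DR}, such a flow acts almost as an operator of finite rank. Here it retains one value of $u$ and one cell integral of the momentum per cell. Our key observation is that a short wave propagation between two opposite deformations acts on these numbers as a difference scheme of Lax--Friedrichs type. An equation with no damping thereby acquires the numerical viscosity of that scheme. For $d\geqslant2$ this viscosity can be made to dominate any given instability.

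\subsection{Plan of the paper}
Chapter~I (Sec.~\ref{s:abs}) treats abstract families of operators. In Chapter~II we study the monodromy operator (Sec.~\ref{s:mon}), prepare the building blocks (Sec.~\ref{s:blocks}), and construct the media (Sec.~\ref{s:constr}). Chapter~III (Sec.~\ref{s:hom}) contains the results for problem \eqref{problem}.

\subsection{Notation}
We write $\T^d=\R^d/\Z^d$, $\Omega=(-\frac12,\frac12)^d$, $\widetilde\Omega=[-\pi,\pi]^d$, $D=-i\nabla$, and $\Lambda=(1-\Delta)^{1/2}$. The dot product is bilinear. Multiplicities of eigenvalues are algebraic. For a point $\zeta=(x,\xi)$ of the phase space, $|\zeta|:=|\xi|$ is its \emph{frequency}. We fix a smooth odd function $\vartheta$ with $\vartheta=1$ on $(-\infty,-1]$ and $\vartheta'<0$ on $(-1,1)$.

\section*{Chapter I. Abstract scheme}

\section{Conservative families}\label{s:abs}

\subsection{Definitions}
A Banach space of pairs $w=(u,p)$ of distributions on $\T^d$ is called \emph{admissible} if it is invariant under complex conjugation, it is continuously embedded in the distributions, and the smooth pairs are continuously and densely embedded in it. In this section, each space is either admissible or the space $\C^2$ of constant pairs. Put
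\[
\e_1=(1,0),\qquad \e_2=(0,1),\qquad \ell(w)=\int_{\T^d}p\,dx .
\]
Let $U(k)$ be bounded operators between two such spaces, analytic in a complex neighborhood of $\widetilde\Omega$. The family is \emph{conservative} if
\begin{equation}\label{cons}
U(0)\e_1=\e_1,\qquad \ell\circ U(0)=\ell,\qquad \ell(U(k)\e_1)=O(|k|^2),
\end{equation}
and $\overline{U(k)w}=U(-k)\overline w$ for real $k$. By the Leibniz rule, a product of conservative families is conservative.

\begin{lemma}\label{lem:indep}
Suppose that an operator $U$ on smooth pairs extends to bounded operators in two admissible spaces, with essential spectral radii at most $q$. Then the two extensions have the same eigenvalues in $|z|>q$, with the same multiplicities.
\end{lemma}

\begin{proof}
Regard the two resolvents as maps from smooth pairs to distributions. They coincide for large $|z|$ by the Neumann series, and hence for $|z|>q$ by meromorphic continuation. So the Riesz projections coincide on smooth pairs. They have finite rank, and by density their ranges are the same.
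\end{proof}

\subsection{The germ}
Let $U(k)$ be a conservative family in one space, with essential spectral radii at most $q<1$. The Riesz projection $P$ of $U(0)$ at the point $1$ satisfies $P\e_1=\e_1$ and $\ell\circ P=\ell$. Hence $P\e_1$ and $P\e_2$ are independent, and the eigenvalue $1$ has multiplicity at least two.

\begin{condition}\label{cond:two}
The eigenvalues of $U(0)$ in $|z|\geqslant1$ have total multiplicity two.
\end{condition}

Under this condition, for small $k$ there are two eigenvalues $\mu_\pm(k)$ near $1$. Let $P(k)$ be their total Riesz projection. Let $M(k)$ be the matrix of $U(k)$ on the range of $P(k)$ in the basis $\e_j(k):=P(k)\e_j$.

\begin{lemma}
There are $a,a'\in\R^d$, $\beta\in\R$, and a real symmetric matrix $g^0$ such that
\begin{equation}\label{germ}
M(k)=\begin{pmatrix}1+ia\cdot k+O(|k|^2)&\beta+O(|k|)\\
-g^0k\cdot k+O(|k|^3)&1+ia'\cdot k+O(|k|^2)\end{pmatrix}.
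\end{equation}
With $Q$ given by \eqref{Q}, the analytic functions $\mu_0=\frac12(\mu_++\mu_-)$ and $\mathsf D=\frac14(\mu_+-\mu_-)^2$ satisfy
\begin{equation}\label{mu}
\mu_0(k)=1+\tfrac i2(a+a')\cdot k+O(|k|^2),\qquad \mathsf D(k)=-Q(k)+O(|k|^3).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cons}, the matrix $M(0)$ is upper triangular with unit diagonal. Apply $\ell$ to the identity $U(k)\e_1(k)=M_{11}\e_1(k)+M_{21}\e_2(k)$. Since $\e_1(k)=\e_1+O(|k|)$, both $\ell(U(k)\e_1(k))$ and $M_{11}\ell(\e_1(k))$ equal $\ell(\e_1(k))+O(|k|^2)$. As $\ell(\e_2(0))=1$, we get $M_{21}=O(|k|^2)$. The coefficients are real because $M(-k)=\overline{M(k)}$ for real $k$. Finally, \eqref{mu} follows from $2\mu_0=M_{11}+M_{22}$ and $\mathsf D=\frac14(M_{11}-M_{22})^2+M_{12}M_{21}$.
\end{proof}

We call $(a,a',\beta,g^0)$ the \emph{germ} of the family. In $\C^2$, Condition~\ref{cond:two} is automatic, and \eqref{germ} shows that \emph{the germ of a product is the sum of the germs}.

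\begin{definition}
A conservative family with essential spectral radii at most $q<1$ is \emph{strictly stable} if Condition~\ref{cond:two} holds, $Q$ is positive definite, and for some $c>0$ the spectral radius of $U(k)$ is at most $1-c|k|^2$ for all $k\in\widetilde\Omega$.
\end{definition}

By \eqref{mu}, this property depends only on the eigenvalues. It passes from $U(k)$ to $U(k)^j$, $j\geqslant1$.

\subsection{Perturbations}

\begin{lemma}\label{lem:persist}
Let $U,U_1,U_2,\dots$ be conservative families, possibly in different spaces, on a common neighborhood of $\widetilde\Omega$. Suppose that their spectral radii are uniformly bounded and their essential spectral radii are at most $q<1$. Suppose also that, whenever $k_l\to k$, the eigenvalues of $U_l(k_l)$ converge with multiplicities to those of $U(k)$, locally in $|z|>q$. If $U$ is strictly stable, then so is $U_l$ for large $l$.
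\end{lemma}

\begin{proof}
Choose $r\in(q,1)$ and a closed complex ball centered at $k=0$ on which the circle $|z|=r$ separates $\mu_\pm(k)$ from the rest of the spectrum. On this ball, for large $l$, the operator $U_l(k)$ has exactly two eigenvalues $\mu_{\pm,l}$ outside the circle. In particular, $U_l$ satisfies Condition~\ref{cond:two}. The analytic functions $\mu_{0,l}$ and $\mathsf D_l$ converge uniformly, and hence with all derivatives on a smaller ball. Thus $Q_l\to Q$.

For real $k=\varrho\theta$, $|\theta|=1$, write
\[
\mu_{\pm,l}=\mu_{0,l}\pm i\varrho\,(-\varrho^{-2}\mathsf D_l)^{1/2}.
\]
These functions of $(\varrho,\theta)$ are smooth on a fixed range $0\leqslant\varrho\leqslant\varrho_0$ and converge in $C^2$. By \eqref{mu}, $1-|\mu_{\pm,l}|^2$ vanishes to second order at $\varrho=0$. Therefore $\varrho^{-2}(1-|\mu_{\pm,l}|^2)$ converges uniformly to a strictly positive function. For $k\in\widetilde\Omega$ with $|k|\geqslant\varrho_0$, the required bound follows by compactness.
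\end{proof}

We shall use the following form of the theorems of H.~Hennion \cite{He} and of G.~Keller and C.~Liverani \cite{KL}.

\begin{proposition}\label{prop:KL}
Let a Banach space $\mathfrak B$ be compactly embedded in a Banach space $\mathfrak B_0$. Let $V_l\to V$ strongly in $\mathfrak B_0$. Suppose that $V$ and all $V_l$ preserve $\mathfrak B$ and satisfy
\[
\|V_lv\|_{\mathfrak B}\leqslant q\|v\|_{\mathfrak B}+C\|v\|_{\mathfrak B_0}
\]
with the same $q$ and $C$. Then their essential spectral radii in $\mathfrak B$ are at most $q$. The eigenvalues of $V_l$ converge with multiplicities to those of $V$, locally in $|z|>q$.
\end{proposition}

The hypothesis $\|V_l-V\|_{\mathfrak B\to\mathfrak B_0}\to0$ of \cite{KL} follows here from compactness of the embedding.

\subsection{Approximation of powers}
Put
\[
L(k)=\begin{pmatrix}ia\cdot k&\beta\\-g^0k\cdot k&ia'\cdot k\end{pmatrix},\qquad
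\Sigma=\begin{pmatrix}|k|&0\\0&1\end{pmatrix}.
\]

\begin{lemma}\label{lem:powers}
Let $U$ be strictly stable. Then $|\Sigma e^{tL(k)}\Sigma^{-1}|\leqslant C$ for all real $t$ and all real $k\ne0$. There are $k_0>0$ and $r<1$ such that, for $j\geqslant0$ and real $k$ with $0<|k|\leqslant k_0$,
\begin{gather*}
\|U(k)^j(1-P(k))\|\leqslant Cr^j,\qquad |\Sigma M(k)^j\Sigma^{-1}|\leqslant C,\\
|\Sigma(M(k)^j-e^{jL(k)})\Sigma^{-1}|\leqslant C\min\{1,j|k|^2\}.
\end{gather*}
For $k\in\widetilde\Omega$ with $|k|\geqslant k_0$ we have $\|U(k)^j\|\leqslant Cr^j$.
\end{lemma}

\begin{proof}
The exponential bounds follow from the Cauchy integral for powers and compactness in $k$. With $\theta=k/|k|$ we have
\[
\Sigma L(k)\Sigma^{-1}=|k|L(\theta),\qquad
\Sigma M(k)\Sigma^{-1}=1+|k|\bigl(L(\theta)+O(|k|)\bigr).
\]
Since $Q>0$, the eigenvalues of $L(\theta)$ are imaginary and uniformly separated. So both matrices are diagonalized by uniformly bounded matrices with uniformly bounded inverses. Together with $|\mu_\pm|\leqslant1$, this gives the two uniform bounds. The remaining estimate follows by telescoping from $\Sigma(M-e^L)\Sigma^{-1}=O(|k|^2)$.
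\end{proof}

\section*{Chapter II. Media periodic in space and time}

\section{The monodromy operator}\label{s:mon}

\subsection{Direct integral decomposition}
Let $\eps=1$, $F=0$, and $p=\rho\partial_tu$. The Gelfand transformation decomposes the equation into the systems
\begin{equation}\label{fiber}
\partial_tu=\rho^{-1}p,\qquad \partial_tp=-A(k)u,\qquad A(k):=(D+k)\cdot g(D+k),
\end{equation}
on $\T^d$, where $k\in\widetilde\Omega$. Let $W(t,t';k)$ be the propagator of \eqref{fiber} from time $t'$ to time $t$. It is bounded and entire in $k$ in each of the spaces
\[
\X^s:=H^{s+1/2}(\T^d)\times H^{s-1/2}(\T^d).
\]
The family $W(t,t';k)$ is conservative. Indeed, $\partial_t\ell(w)=-k\cdot\int g(D+k)u\,dx$, and the solution with initial value $\e_1$ equals $\e_1+O(|k|)$.

\subsection{Rays and spaces of variable order}
\emph{Rays} are the integral curves, with $\xi\neq0$, of the Hamiltonians $\pm h$, where $h=(g\xi\cdot\xi/\rho)^{1/2}$. Let $\Phi_\pm(t,t')$ be the corresponding canonical transformations. They are homogeneous in $\xi$ and are conjugate by the map $\iota(x,\xi)=(x,-\xi)$.

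Let $m(x,\xi)$ be real, smooth, and homogeneous of degree zero in $\xi$. The space $H^m$ has the norm $\|v\|_m=\|\mathcal G_mv\|_{L_2}$, where $\mathcal G_m$ is an invertible pseudodifferential operator with principal symbol $\langle\xi\rangle^{m}$; see \cite[Subsec.~3.2 and Appendix~A]{FRS}. Smooth functions are dense in $H^m$, and $H^m\subset H^{m'}$ if $m\geqslant m'$. We denote by $\X^m$ the space of pairs with $\Lambda^{1/2}u,\Lambda^{-1/2}p\in H^m$. It is admissible if $m$ is even in $\xi$.

These symbols are of type $(1-\delta,\delta)$ for every $\delta>0$. Hence the symbolic calculus, the sharp G\aa rding inequality, and Egorov's theorem apply to them \cite[Chapters~II, VII, VIII]{T}. We use two standard consequences.

\smallskip
\noindent(E1) A Fourier integral operator of order zero with canonical transformation $\Phi$ is bounded from $H^m$ to $H^{m'}$ if $m'\circ\Phi\leqslant m$. In the variables $\Lambda^{1/2}u$, $\Lambda^{-1/2}p$, the propagator $W$ is a sum of two such operators, associated with $\Phi_\pm$. So $W:\X^m\to\X^{m'}$ is bounded and entire in $k$ if $m'\circ\Phi_\pm\leqslant m$ for both signs.

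\smallskip
\noindent(E2) Let $E$ be the propagator of a scalar first order equation with real principal symbol and ray map $\Phi$. If $|\Phi\zeta|^{m(\Phi\zeta)}|\zeta|^{-m(\zeta)}\leqslant q_0$ for large $|\zeta|$, and $q>q_0\|E\|_{L_2\to L_2}$, then $\|Ev\|_m\leqslant q\|v\|_m+C_s\|v\|_{-s}$ for every $s$. The constant is uniform over bounded families of symbols for which the hypothesis holds uniformly.

\begin{lemma}\label{lem:dec}
There are isomorphisms $\mathcal C(t):\X^s\to H^s\oplus H^s$, periodic in $t$ and independent of $k$ and $s$, such that
\[
\mathcal C(t)W(t,t';k)\mathcal C(t')^{-1}=E_+\oplus E_-+\mathcal R .
\]
Here $\mathcal R$ is bounded from $H^s$ to $H^{s+1}$ for all $s$, and $E_\pm$ is the propagator of $\partial_tv=\mp i\mathcal Pv$. The operator $\mathcal P$ has principal symbol $h$ and is symmetric for real $k$. All bounds are locally uniform in $t$, $t'$, $k$, and the medium.
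\end{lemma}

\begin{proof}
Let $\Theta(t)$ be a real symmetric quantization of $(\rho h)^{1/2}$, made invertible by adding a large constant. Put $\mathcal Cw=(v_+,v_-)$, where $v_\pm=\Theta u\pm i\Theta^{-1}p$. The operators $\mathcal P_1=\Theta\rho^{-1}\Theta$ and $\mathcal P_2=\Theta^{-1}A(k)\Theta^{-1}$ have principal symbol $h$. Modulo operators of order $-1$, system \eqref{fiber} becomes
\[
\partial_tv_\pm=\mp i\mathcal Pv_\pm+\bigl((\partial_t\Theta)\Theta^{-1}\pm\tfrac i2(\mathcal P_1-\mathcal P_2)\bigr)v_\mp,\qquad
\mathcal P=\tfrac12(\mathcal P_1+\mathcal P_2).
\]
The coupling has order zero. Since $h\neq0$, it is cancelled to leading order by the commutator of the diagonal part with an off-diagonal operator $Y$ of order $-1$. Then $(1+Y)v$ solves the diagonal system with a source of order $-1$ in $v$. Duhamel's formula completes the proof.
\end{proof}

In particular, for real $k$ the operator $W(1,0;k)$ in $\X^0$ is similar to a unitary operator plus a compact one, a fact familiar from quantum field theory. Its essential spectral radius is at most one.

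\subsection{Media without trapped rays}

\begin{condition}\label{cond:N}
On every ray the frequency $|\xi(t)|$, $t\in\R$, is unbounded.
\end{condition}

The next argument goes back to R.~Ma\~n\'e \cite{Ma}. Fix $t_*\in\R$ and put $\Phi=\Phi_+(t_*+1,t_*)$.

\begin{lemma}\label{lem:mane}
Condition~\textnormal{\ref{cond:N}} is open in $\M$. It implies that, for some $c,\kappa>0$ and all $n\geqslant0$ and $\zeta$,
\begin{equation}\label{escape}
\max\{|\Phi^n\zeta|,|\Phi^{-n}\zeta|\}\geqslant ce^{\kappa n}|\zeta| .
\end{equation}
\end{lemma}

\begin{proof}
By compactness and homogeneity, there is $n_0$ such that every $\zeta$ satisfies $|\Phi^j\zeta|>2|\zeta|$ for some $|j|\leqslant n_0$. Iterating, we find integers $j_0=0,j_1,j_2,\dots$ with $|j_{l+1}-j_l|\leqslant n_0$ and $|\Phi^{j_l}\zeta|\geqslant2^l|\zeta|$. Necessarily $|j_l|\to\infty$. The first $l$ with $|j_l|\geqslant n$ satisfies $l\geqslant n/n_0$ and $|j_l|<n+n_0$. This gives \eqref{escape}.

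Conversely, suppose that for one $n$ the maximum in \eqref{escape} always exceeds $2|\zeta|$. Then the frequency on each ray keeps doubling in one of the two time directions. This hypothesis is open in $\M$.
\end{proof}

\begin{proposition}\label{prop:H}
Under Condition~\textnormal{\ref{cond:N}}, for every sufficiently large $n$ there is an admissible space $\mathfrak H$ with $\X^{1/2}\subset\mathfrak H\subset\X^{-1/2}$ in which $W(t_*+n,t_*;k)$ is analytic near $\widetilde\Omega$ and has essential spectral radius at most $3/4$.
\end{proposition}

\begin{proof}
Let $ce^{\kappa n}>32$ and $\lambda(\zeta)=|\Phi^n\zeta|/|\zeta|$. By \eqref{escape} at the point $\Phi^n\zeta$, either $\lambda(\zeta)<1/32$ or $\lambda(\Phi^n\zeta)>32$. Put
\[
m=\tfrac14\vartheta(\log_{16}\lambda).
\]
Let $\Phi'$ be $\Phi^n$, or the same map for a sufficiently close medium. For each $\zeta$ we have $m(\zeta)=\frac14$ or $m(\Phi'\zeta)=-\frac14$. In particular, $m\circ\Phi'\leqslant m$. Consider
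\[
|\Phi'\zeta|^{m(\Phi'\zeta)}|\zeta|^{-m(\zeta)}
=\bigl(|\Phi'\zeta|/|\zeta|\bigr)^{m(\Phi'\zeta)}\;|\zeta|^{m(\Phi'\zeta)-m(\zeta)}.
\]
Where $m(\zeta)-m(\Phi'\zeta)$ is small, both values are close to $\frac14$ or both are close to $-\frac14$. There the first factor can exceed $16^{-1/4}=1/2$ only slightly. Elsewhere the second factor tends to zero uniformly as $|\zeta|\to\infty$. So the product is at most $2/3$ for large $|\zeta|$, uniformly in $\Phi'$.

Put $\mathfrak B=H^m\oplus H^{m\circ\iota}$ and $V(k)=\mathcal C(t_*)W(t_*+n,t_*;k)\mathcal C(t_*)^{-1}$. In Lemma~\ref{lem:dec} we have $\|E_\pm\|_{L_2\to L_2}\leqslant e^{C|\operatorname{Im}k|}$, and $\mathcal R$ maps $H^{-1/2}$ into $H^{1/2}\subset\mathfrak B$. By (E2), for $k$ near $\widetilde\Omega$,
\begin{equation}\label{LY}
\|V(k)v\|_{\mathfrak B}\leqslant\tfrac34\|v\|_{\mathfrak B}+C\|v\|_{-1/2},
\end{equation}
uniformly over a neighborhood of the medium. By Proposition~\ref{prop:KL}, the space $\mathfrak H=\mathcal C(t_*)^{-1}\mathfrak B$ has the required properties. Analyticity follows from local boundedness and analyticity on smooth pairs.
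\end{proof}

\begin{definition}\label{def:M}
A medium belongs to $\M_+$ if it satisfies Condition~\ref{cond:N} and, for some $t_*$ and some integer $n\geqslant1$, the family $W(t_*+n,t_*;k)$ is strictly stable in some admissible space. A medium belongs to $\M_-$ if, for some real $k$, the operator $W(1,0;k)$ in $\X^0$ has an eigenvalue of modulus greater than one.
\end{definition}

For a medium in $\M_+$ we may replace $n$ by a multiple. By Lemma~\ref{lem:indep}, we may then take the space $\mathfrak H$ of Proposition~\ref{prop:H}.

\begin{proposition}\label{prop:open}
The sets $\M_+$ and $\M_-$ are open.
\end{proposition}

\begin{proof}
Let a sequence of media converge to a medium in $\M_+$, and let $k_l\to k$. The corresponding operators $V_l(k_l)$ converge to $V(k)$ strongly in $H^{-1/2}$ and satisfy \eqref{LY}. The claim follows from Proposition~\ref{prop:KL} and Lemmas~\ref{lem:persist} and~\ref{lem:mane}.

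For $\M_-$, take $n=1$ and $t_*=0$. For real $k$, Lemma~\ref{lem:dec} gives $\|V(k)v\|_0\leqslant\|v\|_0+C\|v\|_{-1}$. Now apply Proposition~\ref{prop:KL} with $q=1$.
\end{proof}

\section{Building blocks}\label{s:blocks}

In this section and the next, $k$ ranges over the polydisk $\mathcal K=\{k\in\C^d:|k_j|\leqslant4\}$. In formulas on $\R^d$, a periodic pair $w$ is identified with the quasiperiodic pair $e^{ik\cdot x}w$.

\subsection{The gradient flow}
Let $\varkappa^t$ be the flow of the field
\[
X(x)=(2\pi)^{-1}(\sin2\pi x_1,\dots,\sin2\pi x_d).
\]
Its sources form the lattice $\Z^d$, and its sinks form $\h+\Z^d$, where $\h=(\frac12,\dots,\frac12)$. The flow transports $u$ as a function and $p$ as a density:
\[
T^t(u,p)=\bigl(u\circ\varkappa^{-t},\ (p\circ\varkappa^{-t})\det\nabla\varkappa^{-t}\bigr).
\]
On the phase space we introduce the functions
\[
f_+^2=\sum_j\xi_j^2\sin^4\pi x_j,\qquad f_-^2=\sum_j\xi_j^2\cos^4\pi x_j,\qquad
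f^2=f_+^2+f_-^2,\qquad y=\log\frac{f_+}{f_-}.
\]
Note that $f$ is comparable with $|\xi|$. Along the flow of the Hamiltonian $X\cdot\xi$ we have $\dot\xi_j=-\xi_j\cos2\pi x_j$. A direct calculation gives
\begin{equation}\label{flow}
\dot f_\pm=\pm f_\pm,\qquad \dot y=2,\qquad \dot f=f\tanh y .
\end{equation}
Put $\mathcal A_\pm=\{y=\pm\infty\}$. The set $\mathcal A_+$ consists of the points at which $x_j\in\frac12+\Z$ whenever $\xi_j\neq0$. The set $\mathcal A_-$ is its translate by $\h$.

Define operators $J_\pm$ with values in $\C^2$, and operators $I_\pm$ on $\C^2$, as follows (the sums are over $\mathbf n\in\Z^d$):
\begin{align*}
J_+w&=\Bigl(u(0),\ e^{-ik\cdot\h}\!\int_{\Omega+\h}p\Bigr),&
I_+(\alpha,\gamma)&=\sum e^{ik\cdot\mathbf n}\bigl(\alpha\mathbf 1_{\Omega+\mathbf n},\ \gamma e^{ik\cdot\h}\delta_{\mathbf n+\h}\bigr),\\
J_-w&=\Bigl(e^{-ik\cdot\h}u(\h),\ \int_{\Omega}p\Bigr),&
I_-(\alpha,\gamma)&=\sum e^{ik\cdot\mathbf n}\bigl(\alpha e^{ik\cdot\h}\mathbf 1_{\Omega+\mathbf n+\h},\ \gamma\delta_{\mathbf n}\bigr).
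\end{align*}
By dominated convergence, for smooth $w$,
\begin{equation}\label{weak}
T^{\pm t}w\to I_\pm J_\pm w\quad\text{in distributions as }t\to+\infty .
\end{equation}

For $s>d$ and $b>0$ put
\[
\X_\pm^{\rm in}=\X^{s\vartheta(\pm y+b)},\qquad \X_\pm^{\rm out}=\X^{s\vartheta(\pm y-b)}.
\]
For large $b$, the first space requires regularity only near $\mathcal A_\mp$. The second requires it everywhere except near $\mathcal A_\pm$. The distributions defining $J_\pm$ have wave front sets in $\mathcal A_\mp$, and those defining $I_\pm$ have wave front sets in $\mathcal A_\pm$. Hence $J_\pm:\X^{\rm in}_\pm\to\C^2$ and $I_\pm:\C^2\to\X_\pm^{\rm out}$ are bounded. They are entire conservative families.

\subsection{Stretching blocks}
Consider the following system with drift on the interval $0\leqslant t\leqslant1$:
\begin{equation}\label{stretch}
\partial_tu=\mp\nu X\cdot\nabla u+\sigma Z^{-1}p,\qquad
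\partial_tp=\mp\nu\dv(Xp)+\sigma Z\Delta u .
\end{equation}
Here $Z,\nu,\sigma$ are smooth functions of $t$. The impedance $Z>0$ is constant near each endpoint. The function $\nu\geqslant0$ vanishes near the endpoints, and $\int\nu=N$. The speed $\sigma>0$ equals $1$ near the endpoints, and $\int\sigma=\eta$. Let $S_\pm$ be the propagator of \eqref{stretch} over $[0,1]$. For pure transport, the next statement is an explicit case of the results of \cite{DR}.

\begin{proposition}\label{prop:S}
There is $s>d$, depending only on $d$, with the following property. Fix $b$, $Z$, and $\delta>0$. If $N$ is sufficiently large, and then $\eta$ is sufficiently small, we have
\[
\|S_\pm-I_\pm J_\pm\|_{\X^{\rm in}_\pm\to\X^{\rm out}_\pm}\leqslant\delta,\qquad k\in\mathcal K .
\]
\end{proposition}

\begin{proof}
Translation by $\h$ changes the signs of $X$ and $y$, so it suffices to treat $S_+$.

\emph{Step 1. An estimate at high frequencies.} Put $v_\pm=Z^{1/2}\Lambda^{1/2}u\pm iZ^{-1/2}\Lambda^{-1/2}p$ and $\mathcal X=\frac12(X\cdot D+D\cdot X)$. Then
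\begin{equation}\label{vsys}
\partial_tv_\pm=-i(\nu\mathcal X\pm\sigma\Lambda)v_\pm+\bigl((\nu\mathcal B_1+\sigma\mathcal B_2+Z'Z^{-1}\mathcal B_3)v\bigr)_\pm,
\end{equation}
where the $\mathcal B_j$ are matrix operators of order zero that depend only on $k$. Let $C_0$ bound the norm of the principal symbol of $\mathcal B_1$ for $k\in\mathcal K$. Fix $s=\max\{d+1,3C_0+6\}$.

Let $C_b$ bound the modulus of the Poisson bracket $\{|\xi|,y\}$ on the set $|y|\leqslant b+2$. Assume that $N>2b+1$, $\eta\leqslant1$, and $C_b\eta\leqslant\frac12$. Put $\chi(t)=0$ if $b<\int_0^t\nu<N-b-1$, and $\chi(t)=1$ otherwise. Define
\[
\mathsf b(t)=-b+\int_0^t(\chi\nu-C_b\sigma),\qquad \Gamma=f^{\,s\vartheta(y-\mathsf b(t))}\quad(|\xi|\geqslant2).
\]
Then $\mathsf b(0)=-b$, $\mathsf b(1)\geqslant b$, and $|\mathsf b|\leqslant b+1$. Where $\chi=0$, we have $|\mathsf b|\leqslant\frac12$. By \eqref{flow}, the derivative of $\log\Gamma$ along the flow of $\nu X\cdot\xi\pm\sigma|\xi|$ equals
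\[
s\nu\bigl[(2-\chi)\vartheta'\log f+\vartheta\tanh y\bigr]
+s\sigma\bigl[(C_b\pm\{|\xi|,y\})\vartheta'\log f\pm\vartheta\,\{|\xi|,\log f\}\bigr],
\]
where $\vartheta$ and $\vartheta'$ are evaluated at $y-\mathsf b$. Since $\vartheta'\leqslant0$, both square brackets are bounded above.

If $\chi=0$, the first bracket is at most $-\frac13$ for large $|\xi|$. Indeed, $\vartheta\tanh y\leqslant-\tanh\frac12<-\frac13$ where $|y-\mathsf b|\geqslant1$. So $\vartheta\tanh y\leqslant-\frac13$ on a slightly larger set, and outside that set $\vartheta'\log f\to-\infty$ uniformly.

Let $\mathcal G(t)$ be a quantization of $\Gamma$. Differentiate $\|\mathcal Gv\|^2_0$ by means of \eqref{vsys}. Apply the sharp G\aa rding inequality separately to the coefficients of $\nu$, $\sigma$, and $Z'$. Since $s/3\geqslant C_0+2$, we get
\[
\tfrac12\partial_t\|\mathcal Gv\|_0^2\leqslant\bigl(-\nu+C(\chi\nu+\sigma+|Z'|)\bigr)\|\mathcal Gv\|_0^2
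+C(\nu+\sigma+|Z'|)\|v\|_{-s-1}^2,
\]
where $C$ does not depend on $\nu$ or $\sigma$. In each space of constant order, the propagator of \eqref{vsys} is bounded by a constant $C_N$ independent of $\sigma$. As $\int\chi\nu=2b+1$, Gronwall's inequality gives
\begin{equation}\label{SLY}
\|S_+w\|_{\X_+^{\rm out}}\leqslant Ce^{-N}\|w\|_{\X_+^{\rm in}}+C_N\|w\|_{\X^{-s-1}} .
\end{equation}
The case $\sigma=0$ shows that $T^N$ satisfies the same estimate.

\emph{Step 2. Pure transport.} Repeat the calculation with $\nu=1$ and $\mathsf b=\chi=\sigma=Z'=0$. It shows that the essential spectral radius of $T^1$ in $\X^{s\vartheta(y)}$ is at most $e^{-1}$. Let $\Pi$ be the Riesz projection of $T^1$ for $|z|\geqslant1$. By \eqref{weak} and the density of smooth pairs, the powers of $T^1$ converge on the finite-dimensional range of $\Pi$. Hence $T^1$ is the identity there, and $\Pi=I_+J_+$.

So the spectral radius of $T^1-\Pi$ is less than one. By compactness of $\mathcal K$, we have $T^t\to\Pi$ in norm, uniformly in $k$. By \eqref{flow} and (E1), the operator $T^{b/2}$ maps $\X^{\rm in}_+$ to $\X^{s\vartheta(y)}$ and $\X^{s\vartheta(y)}$ to $\X^{\rm out}_+$. Since $T^t\Pi=\Pi T^t=\Pi$, it follows that $T^N\to I_+J_+$ in the $(\X_+^{\rm in}\to\X_+^{\rm out})$-norm.

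\emph{Step 3. Comparison.} Let $\Upsilon_R$ be a smooth cutoff to frequencies $|\xi|\leqslant R$. These operators are uniformly bounded in $\X^{\rm in}_+$. By \eqref{SLY}, the norm of $(S_+-T^N)(1-\Upsilon_R)$ is at most $Ce^{-N}+C_NR^{-1}$. By Duhamel's formula, $\|S_+-T^N\|_{\X^{s+1}\to\X^s}\leqslant C_N\eta$. So the norm of $(S_+-T^N)\Upsilon_R$ is at most $C_{N,R}\,\eta$. It remains to choose $N$, then $R$, and then $\eta$.
\end{proof}

This value of $s$ is kept until the end of Sec.~\ref{s:constr}.

\subsection{Wave blocks}
A \emph{wave block} is a smooth pair $(\rho,g)$ on a compact time interval, positive and periodic in $x$, which near each endpoint equals $(Z,Z\mathbf 1)$ for some constant $Z>0$. We call it \emph{$\pm$-transversal} if both of its ray maps send $\mathcal A_\pm$ into the complement of $\mathcal A_\pm$. In that case, for large $b$,
\begin{equation}\label{transv}
\text{both ray maps send }\{\pm y\geqslant b-1\}\text{ into }\{\pm y<b-1\}.
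\end{equation}
By (E1), the propagator $W$ of the block is then bounded from $\X_\pm^{\rm out}$ to $\X_\mp^{\rm in}$. The \emph{matrix of the block} is the conservative family $J_\mp WI_\pm$ in $\C^2$. It does not depend on $b$.

\begin{lemma}\label{lem:sard}
Let a wave block end with the medium $(1,\mathbf 1)$. For almost every $t_0>0$, prolonging this medium by time $t_0$ makes the block $-$-transversal.
\end{lemma}

\begin{proof}
Since $\iota\mathcal A_-=\mathcal A_-$, it suffices to consider $\Phi_+$. Lifted to $\R^d$, the set $\mathcal A_-$ is a countable union of conormal bundles of affine subspaces. Let $\mathcal L$ be the intersection of $\{|\xi|=1\}$ with the image of one of these bundles under $\Phi_+$. Since $\Phi_+$ preserves $\xi\cdot dx$, this form vanishes on $\mathcal L$.

Let $\mathcal V$ be one of the subspaces, and consider the function $\xi\cdot(x'-x)$ of $((x,\xi),x')\in\mathcal L\times\mathcal V$. Its differential is $(x'-x)\cdot d\xi+\xi\cdot dx'$. If $t_0$ is a bad value, then for some $\mathcal L$ and $\mathcal V$ there is a point with $x'=x+t_0\xi$ and $\xi\perp\mathcal V$. This is a critical point with critical value $t_0$. Now apply Sard's theorem.
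\end{proof}

A wave block is \emph{homogeneous} if it has duration $\frac12$ and $\rho=Z(t)$, $g=Z(t)\mathbf 1$. Its rays are straight and have unit speed. If $\xi_j\neq0$, then $x_j$ changes by a nonzero amount of modulus at most $\frac12$. So the block is transversal for both signs. Put
\[
\mathsf c(k)=\prod_{j=1}^d\cos(k_j/2).
\]
This is the symbol of the averaging in the staggered Lax--Friedrichs scheme.

\begin{lemma}\label{lem:LF}
For both signs, the matrix of a homogeneous block is
\begin{equation}\label{LFm}
\begin{pmatrix}\mathsf c(k)&G\\-K(k)&\mathsf c(k)\end{pmatrix},
\end{equation}
where $G$ is the final value of $u$ at $x=0$ for the data $(0,\delta_0)$ in $\R^d$. Multiplying $Z$ by a constant $Z_0$ replaces $G$ and $K$ by $G/Z_0$ and $Z_0K$. If $Z\equiv1$, then $K(k)=\frac12|k|^2+O(|k|^4)$.
\end{lemma}

\begin{proof}
The propagator $W$ is the convolution with a radial matrix distribution $\mathsf w$. It is supported in $|x|\leqslant\frac12$ and is smooth for $|x|<\frac12$. By \eqref{cons}, $\int\mathsf w_{11}=\int\mathsf w_{22}=1$. By translation invariance, it suffices to compute $J_-WI_+$. Radial mollifiers converge strongly to the identity in $\X^{\rm out}_+$. So we may compute with a smooth radial kernel supported in $|x|<1$ and then pass to the limit.

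The open unit ball centered at $\h$ meets exactly $2^d$ of the cubes $\Omega+\mathbf n$. By symmetry, each of them receives the share $2^{-d}$ of $\int\mathsf w_{11}$, and likewise of $\int\mathsf w_{22}$. This gives the diagonal entries. The ball contains no other sink, so the upper right entry is $\mathsf w_{12}(0)=G$. The scaling rule follows from the substitution $p\mapsto Z_0p$.

The function $K$ is invariant under permutations and sign changes of the $k_j$. So its quadratic part can be found by taking $k=(k_1,0,\dots,0)$. Then the data $I_+\e_1=(u,0)$ depend only on $x_1$. For $Z\equiv1$, d'Alembert's formula gives the final momentum in $\Omega$ as $\frac12(u(1)-2u(0)+u(-1))=\cos k_1-1$.
\end{proof}

The next lemma is the place where we need $d\geqslant2$.

\begin{lemma}\label{lem:drift}
For every $\beta\in\R$, the matrix
$D_\beta(k)=\begin{pmatrix}\mathsf c(k)&\beta\\0&\mathsf c(k)\end{pmatrix}$
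is a uniform limit on $\mathcal K$ of matrices of homogeneous blocks.
\end{lemma}

\begin{proof}
We first show that $G$ takes both signs. Let $Z>0$ be smooth on $\R$ and equal to $1$ for $|t|\geqslant1$. The solution of $(Zu')'+\omega^2Zu=0$ that equals $e^{i\omega t}$ for $t\leqslant-1$ has the form $\mathsf a(\omega)e^{i\omega t}+\mathsf r(\omega)e^{-i\omega t}$ for $t\geqslant1$.

The system for $u$ and $Zu'/(i\omega)$ has coefficients proportional to $\omega$. Hence $\mathsf a$ and $\mathsf r$ are entire, and $\mathsf r(0)=0$. For real $\omega$, the WKB expansion shows that $\mathsf a$ is a symbol of order zero and $\mathsf r$ is a Schwartz function. For $Z=1+\delta Z_1$ we have $\mathsf r=-i\delta\omega\int Z_1e^{2i\omega t}dt+O(\delta^2)$. So we can fix $Z$ with $\mathsf r\not\equiv0$.

Consider this medium on $[-t_1,t_2]$, where $t_1,t_2>1$. The solution with $u(-t_1)=0$ and $u'(-t_1)=1$ has the final value
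\[
\omega^{-1}\operatorname{Im}\bigl(\mathsf ae^{i\omega(t_1+t_2)}+\mathsf re^{i\omega(t_1-t_2)}\bigr).
\]
Integrate over $\xi\in\R^d$ with $\omega=|\xi|$. We find that $G$ is a positive multiple of $G_{\mathsf a}(t_1+t_2)+G_{\mathsf r}(t_1-t_2)$, where
\[
G_{\mathsf a}(t)=\operatorname{Im}\int_0^\infty\omega^{d-2}\mathsf a(\omega)e^{i\omega t}d\omega
\]
is an oscillatory integral and $G_{\mathsf r}$ is defined in the same way. Integration by parts gives $G_{\mathsf a}(t)\to0$ as $t\to\infty$. Since $\omega^{d-2}\mathsf r(\omega)$ vanishes at zero, we have $G_{\mathsf r}(t)=O(t^{-2})$ and $\int_\R G_{\mathsf r}=0$. As $G_{\mathsf r}\not\equiv0$, it takes both signs.

Let $t_1-t_2$ range over a compact interval on which $G_{\mathsf r}$ takes both signs, and fix $t_1+t_2$ large. Rescaling $t$ and $x$ by the same factor makes the duration $\frac12$ and multiplies $G$ by a positive number. We obtain a compact smooth family of homogeneous blocks in which $G$ is continuous and takes both signs. These blocks have the same rays, so their functions $K$ are uniformly bounded on $\mathcal K$.

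For small $Z_0>0$, choose a member of the family with $G=\beta Z_0$, and multiply its impedance by $Z_0$. By Lemma~\ref{lem:LF}, the resulting matrix is $D_\beta+O(Z_0)$.
\end{proof}

\section{Construction of the media}\label{s:constr}

\begin{theorem}\label{th:dense}
Let $(\rho,g)\in\M$, and let $\mathcal I\subset\R$ be a nonempty open interval. Each of the sets $\M_+$ and $\M_-$ contains a medium that coincides with $(\rho,g)$ for $t\notin\mathcal I+\Z$.
\end{theorem}

\begin{proof}
\emph{Step 1. The given medium as a block.} We may assume that $|\mathcal I|<1$. Fix $t_*\in\mathcal I$. By convex interpolation inside $\mathcal I$, make the medium equal to $(1,\mathbf 1)$ near $t_*$. Its restriction to $[t_*,t_*+1]$, prolonged as in Lemma~\ref{lem:sard}, is a $-$-transversal wave block. Let $W_0$ be its propagator and $M_0=J_+W_0I_-$ its matrix. We shall use only that $M_0$ is conservative.

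\emph{Step 2. The difference scheme.} Let $M_1$ be the matrix \eqref{LFm} of the block with constant impedance $Z_0$. Consider $M_0D_\beta M_1$. Germs add under multiplication. So the matrix $g^0$ of this product is that of $M_0$ plus $\frac12Z_0\mathbf 1$, and its vectors $a,a'$ are those of $M_0$. By the choice of $\beta$, we can make the third component of its germ equal to $1$ or to $-1$. For large $Z_0$, the form $Q$ is then positive or negative definite, respectively.

In the positive case, \eqref{mu} shows that the spectral radius of $M_0D_\beta M_1$ is at most $1+C|k|^2$ on $\widetilde\Omega$. There $0\leqslant\mathsf c(k)\leqslant e^{-|k|^2/8}$. Hence
\[
M_0D_0^{\,j}D_\beta M_1=\mathsf c^{\,j}M_0D_\beta M_1
\]
is strictly stable for a large odd $j$. In the negative case we take $j=1$. By \eqref{mu}, the product then has an eigenvalue of modulus $1+|Q(k)|^{1/2}+O(|k|^2)>1$ for small real $k\neq0$.

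Put $r=j+2$. By Lemma~\ref{lem:drift}, we can replace $D_\beta$ and the factors $D_0$ by close matrices $M_2,\dots,M_r$ of homogeneous blocks. By Lemma~\ref{lem:persist}, the product
\[
M_*=M_0M_r\cdots M_1
\]
remains strictly stable in the positive case. In the negative case it keeps an eigenvalue outside the unit circle. Let $W_1,\dots,W_r$ be the propagators of these blocks. They are fixed from now on.

\emph{Step 3. Insertion of stretching blocks.} Choose $b$ so that \eqref{transv} holds for all $r+1$ wave blocks. Join the blocks by stretching blocks of alternating signs, with the same $N$ and $\eta$. In each stretching block, let $Z$ connect the impedances of its two neighbors. We obtain a smooth time-periodic system with drift. As $r$ is odd, its monodromy operator is
\[
U(k)=W_0\,S_-W_rS_+\cdots W_2\,S_-W_1S_+ .
\]
It acts in $\X_+^{\rm in}$. Replacing every $S_\pm$ by $I_\pm J_\pm$ gives an operator of rank at most two with the same nonzero eigenvalues as $M_*(k)$. By Proposition~\ref{prop:S}, this operator is the norm limit of $U(k)$, uniformly on $\mathcal K$, as $N\to\infty$ and $\eta=\eta(N)\to0$ sufficiently fast.

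\emph{Step 4. Removal of the drift.} Let $\mathsf n(t)$ be the integral of the signed drift $\pm\nu$, counted from the beginning of the first stretching block. The blocks $S_+$ and $S_-$ are equal in number. So $\mathsf n$ is periodic and vanishes throughout the block $W_0$. The substitution $w=T^{\mathsf n(t)}\widetilde w$ removes the drift. With $\mathcal J=\nabla\varkappa^{\mathsf n(t)}$, it replaces the coefficients by
\[
\widetilde\rho=(\det\mathcal J)\,\rho\circ\varkappa^{\mathsf n(t)},\qquad
\widetilde g=(\det\mathcal J)\,\mathcal J^{-1}(g\circ\varkappa^{\mathsf n(t)})\mathcal J^{-\top}.
\]
In the stretching blocks, $\rho=Z/\sigma$ and $g=\sigma Z\mathbf 1$. The new coefficients are smooth and positive.

A change of time $t\mapsto\theta(t)$ replaces $(\widetilde\rho,\widetilde g)$ by $(\widetilde\rho\circ\theta/\theta',\,\theta'\,\widetilde g\circ\theta)$. It preserves propagators and ray maps. Choose $\theta$ so as to compress the inserted time into $\mathcal I$ and to leave the original time outside $\mathcal I+\Z$ unchanged. The result is a medium in $\M$ that equals the given one outside $\mathcal I+\Z$. Its propagator over one period, starting at a suitable time, is $U(k)$. In particular, $U$ is conservative.

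In the positive case, Step~3 and Lemma~\ref{lem:persist} show that $U$ is strictly stable for large $N$ and small $\eta$. In the negative case, $U(k)$ has an eigenvalue of modulus greater than one for some real $k$. By Lemma~\ref{lem:indep}, it is also an eigenvalue in $\X^0$, where $U(k)$ is similar to $W(1,0;k)$. So in the negative case the medium lies in $\M_-$.

\emph{Step 5. The rays.} It remains to check Condition~\ref{cond:N}, which we may do in the coordinates with drift. For fixed $N$ and $\eta\to0$, the ray maps of $S_\pm$ converge, uniformly on $|\xi|=1$, to the flow of $X\cdot\xi$ over time $\pm N$. By \eqref{flow}, there is $c_b>0$ such that the following holds for large $N$ and small $\eta$.
\begin{itemize}
\item[(i)] A ray that enters $S_\pm$ with $\pm y\geqslant-b$ leaves it with $\pm y>b$. Its frequency is multiplied by at least $c_be^N$.
\item[(ii)] A ray that leaves $S_\pm$ with $\pm y\leqslant b$ has had its frequency divided by at least $c_be^N$.
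\end{itemize}
The wave blocks change frequencies by factors that are bounded above and below independently of $N$.

Suppose that a ray leaves some block $S_\pm$ with $\pm y>b$. By \eqref{transv}, it enters the next block $S_\mp$ with $\mp y>-b$. So (i) applies to all subsequent stretching blocks, and the frequency is unbounded as $t\to+\infty$. If this never happens, then (ii) applies to all stretching blocks, and the frequency is unbounded as $t\to-\infty$. Thus, in the positive case, the medium lies in $\M_+$.
\end{proof}

\section*{Chapter III. Homogenization of the Cauchy problem}

\section{Approximation of solutions}\label{s:hom}

\subsection{The principal term of approximation}
Let $(\rho,g)\in\M_+$. Choose $t_*$ and $n$ so that $U(k)=W(t_*+n,t_*;k)$ is strictly stable in the space $\mathfrak H$ of Proposition~\ref{prop:H}. The coefficients of the effective problem \eqref{eff} are \emph{the components of the germ of $U$ divided by $n$}. Thus the symbol of the effective system is $L(\xi)/n$.

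\begin{theorem}\label{th:est}
Let $(\rho,g)\in\M_+$, and let $u_\eps$ and $u_0$ solve \eqref{problem} and \eqref{eff}. For $1\leqslant s\leqslant2$, $\eps>0$, and $\tau\geqslant0$ we have
\[
\|u_\eps(\tau)-u_0(\tau)\|_{L_2(\R^d)}\leqslant C\bigl(\eps+(\eps\tau)^{s/2}\bigr)
\bigl(\|\varphi\|_{H^s}+\|\psi\|_{H^{s-1}}+\|F\|_{L_1((0,\tau);H^{s-1})}\bigr).
\]
The constant $C$ depends only on the medium. For $s=2$, this is estimate \eqref{main1}.
\end{theorem}

\begin{proof}
First let $\eps=1$ and $F=0$, and prescribe the data at an arbitrary time $t'$. We claim that, for $t\geqslant t'$,
\begin{equation}\label{unit}
\|u(t)-u_0(t)\|\leqslant C\bigl(\|\nabla\varphi\|+\|\psi\|\bigr)
+C(t-t')^{s/2}\bigl(\||D|^s\varphi\|+\||D|^{s-1}\psi\|\bigr),
\end{equation}
with norms in $L_2(\R^d)$. The theorem follows from \eqref{unit}. Indeed, scaling turns the data into $\varphi(\eps x)$ and $\eps\psi(\eps x)$, and the time into $\tau/\eps$. The right-hand side $F$ is then included by Duhamel's formula.

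On the fiber over $k\in\widetilde\Omega$, write the data as $w=\widehat\varphi\e_1+\widehat\psi\e_2+w_\perp$, where $w_\perp$ has zero mean. Here $\widehat\varphi$ and $\widehat\psi$ are the Fourier transforms at the point $k$. Put
\[
\mathcal N=|k||\widehat\varphi|+|\widehat\psi|+\|w_\perp\|_{\X^{1/2}}.
\]
The $L_2(\widetilde\Omega)$-norm of $\mathcal N$ is at most $C(\|\nabla\varphi\|+\|\psi\|)$. By Lemma~\ref{lem:powers}, the Fourier modes of $u_0$ with $|\xi|>k_0$ contribute $O(\mathcal N)$. So does the whole fiber of $u$ if $|k|>k_0$, because $\X^{1/2}\subset\mathfrak H\subset L_2\times H^{-1}$.

Now let $0<|k|\leqslant k_0$. Let $t_1$ be the first point of $t_*+n\Z$ with $t_1\geqslant t'$. For $t\leqslant t_1$, both $u(t)$ and $\widehat u_0(t,k)$ equal $\widehat\varphi+O(\mathcal N)$. By \eqref{cons}, the pair $w_1=W(t_1,t';k)w$ satisfies
\[
\|w_1-\widehat\varphi\e_1\|_{\X^{1/2}}\leqslant C\mathcal N,\qquad
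\ell(w_1)=\widehat\psi+O(|k|\mathcal N).
\]
Let $(\alpha_j,\gamma_j)$ be the coordinates of $P(k)U(k)^jw_1$ in the basis $\e_1(k),\e_2(k)$. The coordinates of $P(k)\e_1$ are $(1,0)$, and at $k=0$ the second coordinate functional is $\ell$. Hence
\begin{equation}\label{coord}
\alpha_0=\widehat\varphi+O(\mathcal N),\qquad \gamma_0=\widehat\psi+O(|k|\mathcal N),\qquad
\|(1-P(k))w_1\|_{\mathfrak H}\leqslant C\mathcal N .
\end{equation}

Let $t_1+jn\leqslant t<t_1+(j+1)n$. By Lemma~\ref{lem:powers}, $|k||\alpha_j|+|\gamma_j|\leqslant C\mathcal N$. Also $W(t,t_1+jn;k)\e_1(k)=\e_1+O(|k|)$ in $\X^{-1/2}$. Therefore
\begin{equation}\label{ualpha}
\|u(t)-\alpha_j\|_{L_2(\T^d)}\leqslant C\mathcal N .
\end{equation}
The number $\widehat u_0(t,k)$ is the first component of $e^{(t-t')L(k)/n}(\widehat\varphi,\widehat\psi)$. Replacing $(t-t')/n$ by $j$ changes it by $O(\mathcal N)$, since $|\Sigma L\Sigma^{-1}|\leqslant C|k|$. As $(\alpha_j,\gamma_j)=M(k)^j(\alpha_0,\gamma_0)$, Lemma~\ref{lem:powers} and \eqref{coord} give
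\[
|\alpha_j-\widehat u_0(t,k)|\leqslant C\mathcal N+C\min\{1,j|k|^2\}\bigl(|\widehat\varphi|+|k|^{-1}|\widehat\psi|\bigr).
\]
Finally, $\min\{1,j|k|^2\}\leqslant(t-t')^{s/2}|k|^s$. Squaring and integrating over $k$, we obtain \eqref{unit}.
\end{proof}

\subsection{Growth of energy and decay in $L_2$}
Let $F=0$. The energy of a solution is
\[
\mathcal E_\eps(\tau)=\int_{\R^d}\bigl(\rho^\eps|\partial_\tau u_\eps|^2+g^\eps\nabla u_\eps\cdot\nabla\overline u_\eps\bigr)dx .
\]

\begin{theorem}\label{th:energy}
Let $(\rho,g)\in\M_+$ and $F=0$.

\noindent$1^\circ$. There are $c,\kappa>0$ such that $\sup\mathcal E_\eps(\tau)/\mathcal E_\eps(0)\geqslant ce^{\kappa\tau/\eps}$ for all $\eps>0$ and $\tau\geqslant0$. The supremum is over nonzero data in $H^1\times L_2$.

\noindent$2^\circ$. If $\varphi\in H^1$ and $\psi=0$, then for each $\eps>0$ we have $\|u_\eps(\tau)\|_{L_2}\to0$ as $\tau\to\infty$.
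\end{theorem}

\begin{proof}
By scaling, we may take $\eps=1$.

For $1^\circ$ it suffices to consider integer times $j$. Let $\Phi=\Phi_+(1,0)$. Since $\Phi^j$ preserves phase volume, there is $\zeta$ with $|\Phi^{-j}\zeta|\leqslant|\zeta|$. By \eqref{escape}, $|\Phi^j\zeta|\geqslant ce^{\kappa j}|\zeta|$. By Egorov's theorem, the square of the essential norm of $E_+$ in $H^{1/2}$ is $\sup_\zeta|\Phi^j\zeta|/|\zeta|$. Lemma~\ref{lem:dec} now gives $\|W(j,0;k)\|^2_{\X^{1/2}\to\X^{1/2}}\geqslant c'e^{\kappa j}$ for all $k\in\widetilde\Omega$. For $k$ away from zero, the energy on the fiber is equivalent to the square of the $\X^{1/2}$-norm. This proves $1^\circ$.

For $2^\circ$, note that the solution tends to zero on every fiber with $k\neq0$. Since $\widehat\psi=0$, relations \eqref{coord}, \eqref{ualpha} and Lemma~\ref{lem:powers} bound its $L_2(\T^d)$-norm by $C(|\widehat\varphi|+\mathcal N)$. Dominated convergence applies.
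\end{proof}

\subsection{Failure of homogenization}
For $F=0$, let $\mathcal W_\eps(\tau)$ be the operator that takes $(\varphi,\psi)$ to the value of $(u_\eps,\rho^\eps\partial_\tau u_\eps)$ at time $\tau$.

\begin{theorem}\label{th:fail}
Let $(\rho,g)\in\M_-$. There is $\kappa>0$ such that, for every $s\geqslant1$ and some $c_s>0$,
\[
\|\mathcal W_\eps(\tau)\|_{H^s(\R^d;\C^2)\to H^{-s}(\R^d;\C^2)}\geqslant c_s\,\eps^{2s+1}e^{\kappa\tau/\eps},\qquad 0<\eps\leqslant1,\quad\tau\geqslant0 .
\]
\end{theorem}

\begin{proof}
Fix a real $k$ for which $U=W(1,0;k)$ has spectral radius $e^\kappa>1$ in $\X^0$. By Lemma~\ref{lem:dec}, the Riesz projection $\Pi$ for the circle $|z|=e^\kappa$ has finite rank. By density, there is a smooth $w$ such that $\Pi w$ is an eigenvector. If $z$ is its eigenvalue, then $U^jw=z^j\Pi w+o(e^{\kappa j})$. Hence $\|U^j\|_{H^s\to H^{-s}}\geqslant c_se^{\kappa j}$.

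The fiber norms are continuous in $k$, so the same lower bound holds in $\R^d$ for $\eps=1$. It extends to noninteger times, because the propagators over times less than one have uniformly bounded inverses in each $\X^{s'}$, and $s$ is arbitrary. Scaling costs at most a factor $\eps^{2s+1}$.
\end{proof}

\begin{remark}
The medium $\rho=1$, $g=(1+\delta\cos2\pi t)\mathbf 1$ lies in $\M_-$ for all small $\delta\neq0$, by the classical instability of the Mathieu equation at $|\xi|=\pi$. So the open set $\M_-$ accumulates at the constant medium. By Theorems~\ref{th:dense} and~\ref{th:est}, one strong pulse per period, of arbitrarily short duration, restores homogenization for these media.
\end{remark}

\end{document}
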